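# ON THE NUMBER OF VANISHING SUMS OF ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vanishing sum of roots of unity is minimal if no proper nonempty subsum vanishes. How many minimal vanishing sums with $n$ terms are there, up to rotation? We prove that the number is $\kappa^{n+o(n)}$ for a constant $2<\kappa<\infty$. The main step is to show that no complex number can be written in more than $C^n$ ways as an unordered sum of $n$ roots of unity without vanishing subsums. We deduce the number of all vanishing sums of $n$ $m$th roots of unity up to a factor $C^n$, uniformly in $m$.

## 1. Introduction

Every vanishing sum of roots of unity is built from *minimal* ones, those in which no proper nonempty subsum vanishes. Call the number of terms of a sum, counted with repetitions, its *weight*. We disregard the order of the terms, and say that two sums differ by a *rotation* if one is obtained by multiplying all terms of the other by the same root of unity. *How many minimal vanishing sums of weight $n$ are there, up to rotation?* Denote this number by $M(n)$. It is finite by a theorem of Mann [Ma]. For $n=2,3,\dots,12$, the classification in [PR] gives
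$$M(n)=1,\ 1,\ 0,\ 1,\ 1,\ 3,\ 3,\ 4,\ 6,\ 18,\ 69 .$$

It is easy to produce exponentially many examples. Start with the sum of all $p$th roots of unity, for a prime $p\ge5$, and replace some, but not all, of its terms $\xi$ by the two terms $-\xi\zeta_3$ and $-\xi\zeta_3^2$. General minimal sums are much more complicated. For instance, their terms can have arbitrarily large multiplicities [St]. Our principal result says that their number is nevertheless only exponential.

**Main Theorem.** *There is a constant $\kappa$, with $2<\kappa<\infty$, such that $M(n)=\kappa^{n+o(n)}$ as $n\to\infty$. Moreover, $M(n)\le\kappa^{n-1}$ for every $n$.*

The substance of the theorem is that $\kappa$ is finite. Call a sum of roots of unity *reduced* if none of its nonempty subsums vanishes. We shall prove the following more general statement.

**Upper Bound Theorem.** *There is an absolute constant $C$ such that, for every $\gamma\in\mathbb C$ and every $n$, at most $C^n$ reduced sums of weight $n$ have the value $\gamma$.*

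No restriction is placed on the orders of the roots. The constant is effective but very large, and we do not determine $\kappa$. The statement becomes false if weight is replaced by the number of distinct terms (Remark 5.4).

The proof uses entropy. We choose a reduced sum of weight $n$ and value $\gamma$ at random, and reveal its partial sums over the cosets of smaller and smaller groups of roots of unity, removing one prime $p$ at each step. Any one step is easily seen to reveal $O(n)$ bits. We must show that all the steps together reveal no more than $O(n)$. To do so, we bound the information revealed at $p$ by the increase of a convex function of the expected coefficients, plus an error $O\big(n/(p(\log p)^{1/48})\big)$. The increases telescope, and the errors are summable over the primes. The power of $\log p$ that makes them summable comes from the fact that Euler's constant is less than $1$.

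In §2 we introduce random coordinates on rings of cyclotomic integers. In §3 we use them to give short approximate descriptions of real vectors, and in §4 we prove the entropy inequality for one prime. The two theorems above follow in §5. Lam and Leung [LL] proved that a vanishing sum of $m$th roots of unity of weight $n$ exists exactly when $n$ is a sum of primes dividing $m$. In §6 we determine how many such sums there are, up to a factor $C^n$. In §7 we show that the minimal sums of weight $n$ can all be listed in time $C^n$.

Minimal vanishing sums were classified through weight $7$ by Mann [Ma], through weight $9$ by Conway and Jones [CJ], through weight $12$ by Poonen and Rubinstein [PR], and through weight $16$ by Christie, Dykema and Klep [CDK]. For general $n$, one can bound the orders of the roots that occur and then count all sums of such roots. Mann's bound on the orders gives $M(n)\le\exp(O(n^2))$; see [He] for a recent use of this method. The Conway–Jones bound gives
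$$M(n)\le \exp\big(O(n^{3/2}\sqrt{\log n})\big),$$
which is the best published estimate known to us. Schlickewei [Sc] and Evertse [Ev] counted the nondegenerate solutions of linear equations in roots of unity with arbitrary complex coefficients. Evertse's bound for $n$ unknowns is $(n+1)^{3(n+1)^2}$.

Several of our tools come from elsewhere. Splitting a sum along its largest prime is the basic device of the classifications just cited, and the gluing used in §5 is the construction of [PR]. The coordinates of §2 are Gram–Schmidt coordinates, of the kind used in Babai's nearest plane algorithm [Ba]. Our use of Chebyshev polynomials follows the idea of approximate inclusion-exclusion [LN]. Revealing a random vector through Gaussian noise is a standard technique; see for example [EM].

We end the Introduction with notation. We write $\mu_m$ for the group of $m$th roots of unity, $\zeta_m$ for a generator, and $\mathbb N=\{0,1,2,\dots\}$. As in [LL], a sum of $m$th roots of unity is an element $x=\sum x_u u$ of the group semi-ring $\mathbb N\mu_m$. Its value is $\varphi(x)$, where $\varphi:\mathbb Q\mu_m\to\mathbb Q(\zeta_m)$ is the natural map. We use the Rédei–de Bruijn–Schoenberg theorem [LL: Theorem 2.2] in the following form.

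**(1.1)** *The kernel of $\varphi$ is spanned by the sums over the cosets of the subgroups $\mu_\ell\subseteq\mu_m$ of prime order $\ell$.*

The letter $C$ denotes a positive absolute constant, which may change from one occurrence to the next. For a real vector $v$, we write $\langle v\rangle$ for the result of rounding each coordinate to a nearest integer. Entropy and mutual information, in natural units, are denoted by $H$ and $I$. Their standard properties may be found in [CT].

## 2. Random Coordinates for Cyclotomic Integers

Throughout §§2–4 we fix a prime $p$, and $\ell$ runs over the primes less than $p$. Put
$$m=\prod_{\ell<p}\ell,\qquad G=\mu_m=\prod_{\ell<p}\mu_\ell,\qquad L=1+\log p .$$
We regard elements of $\mathbb RG$ as functions on $G$. The *distance* between two points of $G$ is the number of coordinates in which they differ. The estimates of Chebyshev and Mertens give, for $2\le k\le p$,
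$$m\le4^p,\quad p\le C(1+\log m),\quad \sum_{k\le\ell<p}\frac{\log\ell}{\ell}=\log\frac pk+O(1),\quad \sum_{\ell<p}\frac1\ell=\log L+O(1).\tag{2.1}$$

For each $\ell$, choose a bijection $\pi_\ell:\{0,\dots,\ell-1\}\to\mu_\ell$, uniformly and independently at random. For a function $f$ on $\mu_\ell$, define
$$(b_\ell f)(s)=f(\pi_\ell(s))-\frac1s\sum_{j=0}^{s-1}f(\pi_\ell(j))\qquad(1\le s<\ell).\tag{2.2}$$
Let $S=\prod_\ell\{1,\dots,\ell-1\}$, and let
$$B=\bigotimes_\ell b_\ell:\ \mathbb RG\to\mathbb R^S .$$
We write $\pi=(\pi_\ell)$, so that $\pi(s)\in G$ for $s\in S$. In §§2–3, all expectations are taken over $\pi$.

The first lemma shows that a rough knowledge of $Bf$ determines the cyclotomic integer $\varphi(f)$.

**Lemma 2.3.** *Let $f,f'\in\mathbb QG$, and suppose that $\varphi(f)$ and $\varphi(f')$ are distinct elements of $\mathbb Z[\zeta_m]$. Then $\|Bf-Bf'\|_\infty\ge1$ for every $\pi$.*

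**Proof.** Each $b_\ell$ kills the constants, so $B$ kills $\ker\varphi$ by (1.1). Hence $Bf-Bf'=Bg$ for some $g\in\mathbb ZG$ with $\varphi(g)\ne0$. Let $\Delta=\bigotimes\Delta_\ell$, where
$$(\Delta_\ell f)(s)=f(\pi_\ell(s))-f(\pi_\ell(0)).$$
The kernel of $\Delta_\ell$ consists of the constants, so the kernel of $\Delta$ on $\mathbb QG$ is $\ker\varphi$. Thus $\Delta g$ is a nonzero integer vector. Now
$$(b_\ell f)(s)=(\Delta_\ell f)(s)-\frac1s\sum_{1\le j<s}(\Delta_\ell f)(j).$$
If $s$ is minimal in the support of $\Delta g$ for the coordinatewise order, it follows that $(Bg)(s)=(\Delta g)(s)$. □

**Lemma 2.4.** *Let $f\in\mathbb RG$.*

(1) *We have $\mathbb E\|Bf\|_\infty^{7/6}\le C\|f\|_{7/6}^{7/6}$.*

(2) *Let $2\le k\le p$. Write $s=(s',s'')$, where $s'$ consists of the coordinates with $\ell<k$. Then*
$$\mathbb E\sum_{s''}\max_{s'}|(Bf)(s',s'')|^2\le C\,\frac pk\,L^C\,\|f\|_2^2 .$$
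*In particular, $\mathbb E\|Bf\|_2^2\le CpL^C\|f\|_2^2$.*

**Proof.** We first prove two inequalities for a single prime $\ell$, and drop the subscript from $\pi_\ell$. For a function $F\ge0$ on $\mu_\ell$, put
$$F^*=\max_{1\le s<\ell}\Big(F(\pi(s))+\frac1s\sum_{j<s}F(\pi(j))\Big).$$
We claim that, for $q\in\{7/6,2\}$,
$$\mathbb E(F^*)^q\le\big(1+C\ell^{-1/(q-1)}\big)\|F\|_q^q.\tag{2.5}$$

We may assume that $\|F\|_q=1$. Since $F^*\le2$, we may also assume that $\ell$ is large. Let $q'=q/(q-1)$. For a function $g\ge0$, let $g^\dagger$ be the largest of the means $s^{-1}\sum_{j<s}g(\pi(j))$, $1\le s\le\ell$. As $s$ decreases from $\ell$ to $1$, these means form a martingale whose last term is $g(\pi(0))$. By Doob's inequality,
$$\big(\mathbb E(g^\dagger)^q\big)^{1/q}\le q'\ell^{-1/q}\|g\|_q .$$
Let $F$ attain its maximum $t$ at the point $u$. Let $g$ be obtained from $F$ by replacing this one value by $0$, and put $r=\|g\|_q$. Then $t^q+r^q=1$.

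*Case 1.* $r>t/2$. Here $t\le(1+2^{-q})^{-1/q}<1$. Since $F^*\le t+F^\dagger$, we get $\mathbb E(F^*)^q\le1$ for large $\ell$.

*Case 2.* $r\le t/2$. Consider the term with index $s$ in the definition of $F^*$. If $\pi(s)=u$, it is at most $t+g^\dagger$. If $\pi(s)\ne u$ and $s\ge2$, it is at most $r+t/2+g^\dagger$. If $s=1$, it is at most $t+g(\pi(0))+g(\pi(1))$. So $F^*\le t+2g^\dagger$, and Hölder's inequality gives
$$\big(\mathbb E(F^*)^q\big)^{1/q}\le t+2q'\ell^{-1/q}r\le\big(1+(2q')^{q'}\ell^{-q'/q}\big)^{1/q'} .$$
This proves (2.5).

The second inequality is stated with a complex parameter $z$, which will be needed in the next lemma. Let $\bar f$ be the mean of a function $f$ on $\mu_\ell$, and define
$$(b_\ell^{(z)}f)(s)=f(\pi(s))-\frac zs\sum_{j<s}\big(f(\pi(j))-\bar f\big).$$
Thus $b_\ell f=b_\ell^{(1)}(f-\bar f)$. If $f_0$ has mean zero and $v\in\mathbb C^\ell$, then $\sum_jv_jf_0(\pi(j))$ has expectation zero, and expanding the square gives
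$$\mathbb E\Big|\sum_jv_jf_0(\pi(j))\Big|^2=\Big(\|v\|_2^2-\frac1\ell\Big|\sum_j v_j\Big|^2\Big)\frac{\|f_0\|_2^2}{\ell-1}.$$
Apply this to $f_0=f-\bar f$ for each $s$, with $\|v\|_2^2=1+|z|^2/s$. Summing over $s$, we obtain
$$\mathbb E\|b_\ell^{(z)}f\|_2^2\le\big(1+|z|^2\beta_\ell\big)\|f\|_2^2,\qquad\text{where }\ \beta_\ell=\frac1{\ell-1}\sum_{s=1}^{\ell-1}\frac1s\le\frac{\log\ell+C}{\ell}.\tag{2.6}$$

The constants in (2.6) multiply under tensor products, because the $\pi_\ell$ are independent. The same is true of the constants in (2.5). Indeed, if $B'$ is a tensor product over some of the other primes, then
$$\|(B'\otimes b_\ell)f\|_\infty\le F^*\quad\text{for }\ F(u)=\|B'f(\cdot,u)\|_\infty,$$
and this $F$ is independent of $\pi_\ell$. For $q=7/6$ the product $\prod(1+C\ell^{-6})$ is bounded, which proves (1). For (2), use (2.5) with $q=2$ at the primes $\ell<k$, and then (2.6) with $z=1$ at the primes $\ell\ge k$. By (2.1), the two products are at most $CL^C$ and $C(p/k)L^C$. □

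Next we show that $B$ differs from a local operator by an operator that is bounded in mean square.

**Lemma 2.7.** *There are a positive integer $D\le C\sqrt p\,L$ and a linear map $\widetilde B:\mathbb RG\to\mathbb R^S$, depending on $\pi$, with the following properties.*

(1) *The value $(\widetilde Bf)(s)$ depends only on the values of $f$ within distance $D$ of $\pi(s)$.*

(2) *For every $f$, we have $\mathbb E\|(B-\widetilde B)f\|_2^2\le C\|f\|_2^2$.*

**Proof.** Define the norm of a random linear map $X$ by
$$\|X\|=\sup_{\|f\|_2=1}\big(\mathbb E\|Xf\|_2^2\big)^{1/2}.$$
Expand $B^{(z)}=\bigotimes b_\ell^{(z)}=\sum_jz^jB_j$. The value $(B_jf)(s)$ involves only points within distance $j$ of $\pi(s)$. By (2.6) and (2.1), $\|B^{(z)}\|\le Cp^3$ on the circle $|z|=2$. Cauchy's estimate then gives $\|B_j\|\le Cp^32^{-j}$. Put $J=\lceil3\log_2p\rceil$ and $B_{\le J}=\sum_{j\le J}B_j$. Then
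$$\|B_{\le J}\|\le Cp^3,\qquad\|B^{(1)}-B_{\le J}\|\le C .$$

Let $A_\ell$ be the operator on $\mathbb RG$ that averages over the coordinate $\mu_\ell$. These operators are commuting orthogonal projections. So $A=\sum A_\ell$ has its eigenvalues in $\{0,1,\dots,p\}$, and $P=\prod(1-A_\ell)$ is the orthogonal projection onto its kernel. We have $B=B^{(1)}P$.

Let $T_d$ be the Chebyshev polynomial of degree $d=\lceil2\sqrt p\,L\rceil$, and put
$$Q(t)=T_d\Big(\frac{p+1-2t}{p-1}\Big)\Big/\,T_d\Big(\frac{p+1}{p-1}\Big).$$
The denominator is at least $\frac12\big(\frac{\sqrt p+1}{\sqrt p-1}\big)^d\ge p^3$. Thus $Q(0)=1$ and $|Q|\le p^{-3}$ on $[1,p]$, so $\|P-Q(A)\|\le p^{-3}$.

Take $\widetilde B=B_{\le J}\,Q(A)$ and $D=J+d$. Then (1) is clear, and (2) follows from
$$B-\widetilde B=(B^{(1)}-B_{\le J})P+B_{\le J}\big(P-Q(A)\big).\qquad\square$$

The last lemma of this section supplies the logarithmic saving mentioned in the Introduction. We write $B(s,u)$ for the matrix entries of $B$.

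**Lemma 2.8.** *Let $\omega_u\ge0$ for $u\in G$, and put $v_s=\sum_uB(s,u)^2\omega_u$. Then*
$$\mathbb E\sum_{s\in S}(v_s/p)^{6/5}\le CL^{-1/10}\sum_u\omega_u^{6/5}.$$

**Proof.** Put $a=6/5$ and $\lambda_s=\sum_uB(s,u)^2=\prod_\ell(1+1/s_\ell)$. By Jensen's inequality,
$$v_s^a\le\lambda_s^{a-1}\sum_uB(s,u)^2\omega_u^a .$$
By symmetry, $\mathbb E\,B(s,u)^2=\lambda_s/m$. Hence
$$\mathbb E\sum_sv_s^a\le\Big(\sum_u\omega_u^a\Big)\prod_\ell\Big(\frac1\ell\sum_{s=1}^{\ell-1}\Big(1+\frac1s\Big)^a\Big).$$
We have $(1+1/s)^a\le1+a/s+a(a-1)/(2s^2)$. We also have $\sum_{s<\ell}1/s\le\log\ell+\gamma_0$, where $\gamma_0=0.5772\ldots$ is Euler's constant. Since
$$a\gamma_0+\frac{a(a-1)}2\sum_{s\ge1}\frac1{s^2}=0.890\ldots<\frac9{10},$$
the factor at $\ell$ is at most $1+(a\log\ell-\frac1{10})/\ell$. By (2.1), the product is at most $Cp^aL^{-1/10}$. □

## 3. Short Descriptions of Real Vectors

A *message* is a finite binary string. Its *price* is $0$ if it is empty, and is $p$ plus its length otherwise. The sum of $e^{-2\,\mathrm{price}(\sigma)}$ over all messages $\sigma$ is at most $1+e^{-p}$. By Gibbs' inequality, every random message therefore satisfies
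$$H(\sigma)\le2\,\mathbb E\,\mathrm{price}(\sigma)+e^{-p}.\tag{3.1}$$

In this section we describe $Bf$ approximately by messages of low price. The reader of a message knows $p$ and $\pi$, but not $f$. An empty message stands for the zero vector, and accuracy is measured in the norm $\|\cdot\|_\infty$. Note that a point of $G$ or $S$ can be named in $O(p)$ bits, by (2.1), and a nonzero integer $k$ in $O(1+\log|k|)$ bits.

**Lemma 3.2.** *There is an absolute constant $c_0>0$ such that, for every $f\in\mathbb RG$, the vector $Bf$ can be described to within $1/16$ by one message of expected price at most $CpL^{c_0}\|f\|_2^2$.*

**Proof.** We describe the integer vector $e=\langle8Bf\rangle$ exactly. It satisfies $|e_s|\le16|(Bf)(s)|$.

Arrange the support of $e$ in a tree by reading the coordinates of $s$ from the largest prime to the smallest. The nodes at level $\ell$ are the distinct tuples $(s_{\ell'})_{\ell'\ge\ell}$ that occur in the support. Let $n_\ell$ be their number. A depth-first traversal records the tree with $O(\log\ell)$ bits for each node at level $\ell$. The values at the leaves take $O(\|e\|_2^2)$ further bits. If $e\ne0$, then every $n_\ell\ge1$, so (2.1) absorbs the term $p$ in the price. The price is thus at most
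$$C\Big(\|e\|_2^2+\sum_\ell n_\ell\log\ell\Big).$$
By Lemma 2.4(2), we have $\mathbb E\|e\|_2^2\le CpL^C\|f\|_2^2$ and $\mathbb E\,n_\ell\le C(p/\ell)L^C\|f\|_2^2$. Now sum over $\ell$, using (2.1). □

We cannot afford the factor $L^{c_0}$. The next result removes it by lowering the exponent from $2$ to $7/6$.

**Proposition 3.3.** *Let $f\in\mathbb RG$ be non-negative, and put $R=\sum_u\min(f_u,1)^{7/6}$. Then $Bf$ can be described to within $1/4$ by four messages whose expected total price is at most*
$$CpR+C\sum_{f_u\ge1}\log f_u .$$

**Proof.** Put $\eta=L^{-2c_0}$, and write $f=f^{(1)}+f^{(2)}+f^{(3)}$ as follows. The vector $f^{(1)}$ is the integer part of $f$. The vector $f^{(2)}$ is the fractional part, rounded down to a multiple of $\eta$. The vector $f^{(3)}$ is what remains. The entries of $f^{(2)}$ and $f^{(3)}$ lie between $0$ and $\min(f_u,1)$.

The first message lists the nonzero entries of $f^{(1)}$, with their positions. Its price is within the stated bound.

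The second message describes $Bf^{(3)}$ to within $1/16$ by Lemma 3.2. Since $\|f^{(3)}\|_2^2\le\eta^{5/6}R\le L^{-c_0}R$, its expected price is at most $CpR$.

The third message lists the nonzero entries of $\langle8(B-\widetilde B)f^{(2)}\rangle$, with their positions. It describes $(B-\widetilde B)f^{(2)}$ to within $1/16$, at a price of at most $Cp\|(B-\widetilde B)f^{(2)}\|_2^2$. By Lemma 2.7(2), the expected price is at most $CpR$.

It remains to describe $\widetilde Bf^{(2)}$. The support $U$ of $f^{(2)}$ has at most $\eta^{-7/6}R$ points. Join two points of $U$ if their distance is at most $2D$, and call the connected components *clusters*. Write $f^{(2)}=\sum_if_i$, with one summand for each cluster. By Lemma 2.7(1), the vectors $\widetilde Bf_i$ have disjoint supports. To describe $\widetilde Bf^{(2)}$ to within $1/16$, it therefore suffices to specify those $f_i$ for which $\|\widetilde Bf_i\|_\infty>1/16$. The fourth message does this.

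By Markov's inequality and Lemmas 2.4(1) and 2.7(2), the probability that $f_i$ has to be specified is at most
$$32^{7/6}\,\mathbb E\|Bf_i\|_\infty^{7/6}+32^2\,\mathbb E\|(B-\widetilde B)f_i\|_2^2\le C\|f_i\|_{7/6}^{7/6}.$$
So the expected number of specified clusters is at most $CR$.

To specify a cluster, name one of its points in $O(p)$ bits, and then traverse a spanning tree. Each further point differs from its parent in at most $2D$ coordinates, and so takes $O(DL)$ bits. Each value of $f_i$ takes $O(L)$ bits. The expected price of the fourth message is therefore at most
$$CpR+C|U|DL\le CpR+C\sqrt p\,L^CR\le CpR .$$
The total error of the four messages is at most $3/16$. □

## 4. The Entropy Inequality

For $t\ge0$, put $\omega(t)=\max(t^{5/6},t^2)$. Define a convex function $\Phi$ on $[0,\infty)$ by
$$\Phi(0)=\Phi'(0)=0,\qquad\Phi''=1/\omega .$$
Since $\int_0^\infty dt/\omega(t)=7$, we have $0\le\Phi(t)\le7t$. For $y,w\ge0$, let
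$$\delta(y,w)=\Phi(y)-\Phi(w)-\Phi'(w)(y-w)=\int_w^y\frac{y-t}{\omega(t)}\,dt\ \ge\ 0 .$$

**Lemma 4.1.** *Let $y,w\ge0$, and put $h=y-w$ and $\delta=\delta(y,w)$.*

(1) *If $h\le w$, then $h^2\le8\,\omega(w)\,\delta$.*

(2) *If $h>w$, then $\min(h,1)^{7/6}\le8\delta$.*

(3) *If $h>w$ and $h\ge1$, then $\log h\le Cp\,\delta+w/p$.*

**Proof.** The integral shows that $h^2\le2\,\omega(\max(y,w))\,\delta$. Also $\omega(2t)\le4\omega(t)$. In (1) we have $\max(y,w)\le2w$, and the claim follows. In (2) we have $y\le2h$ and $h^2/\omega(h)=\min(h,1)^{7/6}$, and the claim follows again.

For (3), put $W=\max(w,1)$. If $y\ge4W$, then integrating over $[W,2W]$ gives $\delta\ge y/(4W)$. So $h/W\le4+4\delta$ in any case. Hence
$$\log h\le\log W+4+4\delta\le\log p+w/p+4+4\delta .$$
Finally, $\delta\ge1/8$ by (2). □

**Theorem 4.2.** *Let $w\in\mathbb RG$ be fixed and non-negative. Let $y$ be a random non-negative element of $\mathbb QG$, taking finitely many values, such that $\varphi(y)$ always lies in $\mathbb Z[\zeta_m]$. Then*
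$$H(\varphi(y))\le Cp\;\mathbb E\sum_u\delta(y_u,w_u)+CL^{-1/48}\sum_uw_u+4e^{-p}.$$

**Proof.** Put $\Lambda=\mathbb E\sum_u\delta(y_u,w_u)$. Write $y-w=f+h$, where $f$ consists of the entries with $y_u-w_u>w_u$, and $h$ consists of the others. Thus $f\ge0$ and $|h_u|\le w_u$.

Let $\tau=L^{1/48}$ and $\omega_u=\min(\omega(w_u),\tau^2)$. Let $g\in\mathbb RG$ have independent centered Gaussian entries, with $g_u$ of variance $\omega_u/p$. We take $y$, $g$ and $\pi$ to be independent, and put $Y=h+g$. Then
$$H(\varphi(y))=I(\varphi(y);Y)+H(\varphi(y)\mid Y,\pi).\tag{4.3}$$

We bound the first term by the capacity of the Gaussian channel. Coordinates with $w_u=0$ play no part, since $Y_u=0$ there. Using Lemma 4.1(1), we get
$$\begin{aligned}
I(\varphi(y);Y)\le I(h;Y)&\le\frac12\sum_{w_u>0}\log\Big(1+\frac{p\,\mathbb Eh_u^2}{\omega_u}\Big)\\
&\le\frac12\sum_{w_u>0}\Big(\frac{p\,\mathbb Eh_u^2}{\omega(w_u)}+\log\frac{\omega(w_u)}{\omega_u}\Big)\\
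&\le4p\Lambda+\sum_{w_u>\tau}\log\frac{w_u}{\tau}\ \le\ 4p\Lambda+\frac1\tau\sum_uw_u .
\end{aligned}$$

For the second term, let $\sigma_1,\dots,\sigma_4$ be the messages that Proposition 3.3 attaches to $f$, and let $e=\langle8Bg\rangle$. We have
$$By=B(w+Y)+Bf-Bg .$$
So $Y$, $\pi$, $e$ and the four messages determine $By$ to within $1/4+1/16<1/2$. By Lemma 2.3, they determine $\varphi(y)$. Therefore
$$H(\varphi(y)\mid Y,\pi)\le\sum_{i=1}^4H(\sigma_i)+\sum_{s\in S}H(e_s\mid\pi).$$
By (3.1), Proposition 3.3, and parts (2) and (3) of Lemma 4.1,
$$\sum_iH(\sigma_i)\le Cp\Lambda+\frac Cp\sum_uw_u+4e^{-p}.$$

If $Z$ is a centered Gaussian of variance $v>0$, then $H(\langle8Z\rangle)$ is $O(e^{-1/(Cv)})$ for $v\le1$, and $O(1+\log v)$ for $v\ge1$. In both cases it is at most $Cv^{6/5}$. Given $\pi$, the variable $(Bg)(s)$ is a centered Gaussian of variance $v_s/p$, in the notation of Lemma 2.8. Moreover $\omega_u^{6/5}\le\tau^{12/5}w_u=L^{1/20}w_u$. That lemma now gives
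$$\sum_sH(e_s\mid\pi)\le CL^{-1/10}\sum_u\omega_u^{6/5}\le CL^{-1/20}\sum_uw_u .$$
Substituting these estimates in (4.3) proves the theorem. □

## 5. The Main Theorem

We now let the prime $p$ vary, and add up the inequalities of §4. Write $N(\gamma,n)$ for the number of reduced sums of weight $n$ and value $\gamma$.

**Upper Bound Theorem 5.1.** *For all $\gamma\in\mathbb C$ and $n\ge0$, we have $N(\gamma,n)\le C^n$.*

**Proof.** Let $\mathcal F$ be any nonempty finite set of reduced sums of weight $n$ and value $\gamma$, and let $x$ be uniformly distributed on $\mathcal F$. We must show that $H(x)\le Cn$.

Choose a finite group $\Gamma$ of roots of unity with $\mathcal F\subseteq\mathbb N\Gamma$. After enlarging it, we may assume that the prime divisors of $|\Gamma|$ are the first $r$ primes $p_1<\dots<p_r$. For $0\le j\le r$, let $\Gamma_j=\mu_{p_1\cdots p_j}$. Write $x|_K$ for the part of $x$ supported on a set $K$, and put
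$$X_j=\big(\varphi(x|_K)\big)_{K\in\Gamma/\Gamma_j},\qquad y^j=\mathbb E(x\mid X_j),\qquad\Psi_j=\mathbb E\sum_{u\in\Gamma}\Phi(y^j_u).$$
Then $X_0$ determines $x$, and $X_{j-1}$ determines $X_j$. Every coset of a subgroup of prime order lies in a single coset of $\Gamma_r$, so (1.1) shows that $X_r$ is constant on $\mathcal F$. Hence
$$H(x)=\sum_{j=1}^rH(X_{j-1}\mid X_j).$$
Each $y^j$ is non-negative and rational, with coefficient sum $n$. In particular, $0\le\Psi_j\le7n$.

Fix $j$, and use the notation of §§2–4 with $p=p_j$, so that $G=\Gamma_{j-1}$. For the moment, we condition on a value of $X_j$. Consider a coset $K=\xi\Gamma_j$. If $\varphi(x|_K)=0$, then $x|_K=0$ because $x$ is reduced, and $K$ contributes no entropy. At most $n$ cosets $K$ are not of this kind.

Let $K$ be one of these remaining cosets. For $v\in\mathbb Q\Gamma$, write
$$v|_K=\sum_{i=0}^{p-1}\xi\zeta_p^i\,v_{K,i},\qquad v_{K,i}\in\mathbb QG .$$
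The entries of $X_{j-1}$ that belong to $K$ are, up to fixed factors, the numbers $\alpha_i=\varphi(x_{K,i})\in\mathbb Z[\zeta_m]$. Our conditioning fixes $\sum_i\zeta_p^i\alpha_i$. Since $\zeta_p$ has degree $p-1$ over $\mathbb Q(\zeta_m)$, it fixes all the differences $\alpha_i-\alpha_0$. So the entropy $H_K$ of the tuple $(\alpha_0,\dots,\alpha_{p-1})$ equals the entropy of any single $\alpha_i$.

As $\alpha_i$ is a function of $X_{j-1}$, we have $\alpha_i=\varphi(y^{j-1}_{K,i})$. Apply Theorem 4.2 with $y=y^{j-1}_{K,i}$ and $w=y^j_{K,i}$, and average over the $p$ values of $i$. This gives
$$H_K\le C\,\mathbb E\sum_{u\in K}\delta(y_u^{j-1},y_u^j)+\frac{C}{pL^{1/48}}\sum_{u\in K}y^j_u+4e^{-p}.$$

Now sum over these cosets, and average over $X_j$. Since $\mathbb E(y^{j-1}\mid X_j)=y^j$, the linear term in $\delta$ has expectation zero. We obtain
$$H(X_{j-1}\mid X_j)\le C(\Psi_{j-1}-\Psi_j)+\frac{Cn}{p_j(1+\log p_j)^{1/48}}+4ne^{-p_j}.\tag{5.2}$$
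When we sum over $j$, the first terms telescope to at most $7Cn$. The other terms add up to $O(n)$, because $\sum_p1/(p(\log p)^c)$ converges for every $c>0$. □

We can now prove the Main Theorem. Put $N_k=N(1,k)$.

**Theorem 5.3.** *Let $\kappa=\sup_{k\ge1}N_k^{1/k}$. Then $2<\kappa<\infty$. We have $M(n)\le\kappa^{n-1}$ for all $n$, and $M(n)^{1/n}\to\kappa$.*

**Proof.** By Theorem 5.1, $\kappa$ is finite. Adjoining the term $-1$ gives a bijection from the reduced sums of weight $k$ and value $1$ onto the minimal vanishing sums of weight $k+1$ that contain $-1$. Hence
$$M(k+1)\le N_k\le(k+1)M(k+1).$$
It remains to show that $N_n^{1/n}\to\kappa$ and that $\kappa>2$.

Fix $k\ge2$. The reduced sums of value $1$ and weight at most $k$ are finite in number, so they all lie in $\mathbb N\mu_{m_0}$ for some even $m_0$. Let $p$ be a prime not dividing $m_0$, and let $x_1,\dots,x_{p-1}$ be any of these sums. Rotating $x_i$ by the root of unity $-\zeta_p^i$, we form
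$$x=\sum_{i=1}^{p-1}(-\zeta_p^i)\,x_i .$$
This sum has value $1$, and it determines the $x_i$. It is reduced, because $\zeta_p,\dots,\zeta_p^{p-1}$ are linearly independent over $\mathbb Q(\zeta_{m_0})$.

Suppose that $N_k>0$, and let $n\to\infty$. By the prime number theorem, we can choose $p=(1+o(1))n/k$ with $p-1\ge n/k+k$. Write
$$n-(p-1)=a(k-1)+b,\qquad0\le b<k-1 .$$
Then $a=(1+o(1))n/k$ and $a+b\le p-1$. Let the first $a$ of the $x_i$ be arbitrary of weight $k$. Let the next $b$ be $\zeta_6+\zeta_6^{-1}$, and let the rest be $1$. Then $x$ has weight $n$, so $N_n\ge N_k^a$. It follows that $\liminf N_n^{1/n}\ge N_k^{1/k}$ for every $k\ge 2$. Since $N_1=N_2=1$, we conclude that $N_n^{1/n}\to\kappa$.

Finally, the regular polygons of prime order show that $N_1,N_2,N_4,N_6\ge1$. The minimal sum with terms $\zeta_5,\zeta_5^2,\zeta_5^3,\zeta_5^4,-\zeta_3,-\zeta_3^2$ is fixed by no nontrivial rotation, since it contains no regular polygon. So $N_5\ge6$. Thus
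$$\theta:=\sum_{k=1}^{6}N_k2^{-k}\ge\frac{65}{64}.$$
The construction above gives $\theta^{p-1}\le\sum_{n\le6p}N_n2^{-n}$ for all large primes $p$. If $\kappa\le2$, the right side would be at most $6p$, which is impossible. □

**Remark 5.4.** Theorem 5.1 has no analogue in which weight is replaced by the number of distinct terms. To see this, let $m$ be even and let $d=[\mathbb Q(\zeta_m):\mathbb Q]$. A $j$-dimensional subspace of $\mathbb Q(\zeta_m)$ contains at most $jm/d$ elements of $\mu_m$, as one sees by averaging over the rotations of a fixed basis contained in $\mu_m$. So the number of unordered bases contained in $\mu_m$ is at least
$$\frac1{d!}\prod_{j=0}^{d-1}m\Big(1-\frac jd\Big)=\Big(\frac md\Big)^d .$$
Choose $\gamma\in\mathbb Q(\zeta_m)$ whose coordinates in all these bases are nonzero integers. Absorbing the signs into the roots, we get at least $(m/2d)^d$ reduced sums of value $\gamma$, each with exactly $d$ distinct terms. The ratio $m/d$ is unbounded.

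## 6. Vanishing Sums of $m$th Roots of Unity

We turn to vanishing sums that need not be minimal. In this section $m$ is any positive integer. Let $V(m,n)$ be the number of vanishing sums of $m$th roots of unity of weight $n$, with no identification of rotations. The Main Theorem of [LL] states that $V(m,n)>0$ if and only if $n$ is a sum of primes dividing $m$, repetitions being allowed. Here is its quantitative form.

**Theorem 6.1.** *Suppose that $n\ge1$ is a sum of primes dividing $m$, and let $t$ be the largest possible number of summands. Put $\rho=\max(1,m/n)$. Then*
$$C^{-n}\rho^{\,t}\le V(m,n)\le C^n\rho^{\,t}.$$

**Proof.** Decompose a vanishing sum into $j$ minimal ones. By [LL], the weight of each part is a nonempty sum of primes dividing $m$, so $j\le t$. Mark one term in each part. The marked terms form a multiset, for which the number of choices is
$$\binom{m+j-1}{j}\le\frac{(2\rho n)^j}{j!}\le(2e)^n\rho^{\,t}.$$
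List the parts according to a fixed ordering of their marked terms. There are fewer than $2^n$ choices for $j$ and the list of weights. By Theorem 5.3, a part with a given marked term and a given weight $k$ can be chosen in at most $N_{k-1}\le\kappa^k$ ways. Hence $V(m,n)\le(4e\kappa)^n\rho^t$.

For the lower bound, write $n=\sum a_pp$ with $\sum a_p=t$, where $p$ runs over the primes that are used. For each $p$, choose a multiset of $a_p$ cosets of $\mu_p$ in $\mu_m$. Adding all these cosets gives a vanishing sum of weight $n$. The number of choices is at least $1$, and is also at least
$$\prod_p\frac{(m/p)^{a_p}}{a_p!}\ge\Big(\frac mn\Big)^t .$$

We must bound the number of choices that give the same sum $x$. The support of $x$ contains at most $n/p$ cosets of $\mu_p$. The number of multisets of size $a$ drawn from $k$ objects is at most $z^{-a}(1-z)^{-k}$ for any $0<z<1$. Taking $z=1/p$, we see that $x$ arises from at most
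$$\prod_pp^{a_p}e^{2n/p^2}\le e^{2n}$$
choices. Hence $V(m,n)\ge e^{-2n}\rho^t$. □

## 7. An Application to the Classification Problem

The classifications in [PR] and [CDK] proceed by splitting a sum along its largest prime and examining the lightest piece. Theorem 5.1 shows that a search of this kind can be completed in exponential time. By Theorem 5.3, the list to be produced is itself exponentially long.

**Theorem 7.1.** *There is a deterministic algorithm that lists all minimal vanishing sums of weight $n$, up to rotation, in time $C^n$.*

**Proof.** Let $p_1<\dots<p_r$ be the primes up to $n$, and let $\Gamma_j=\mu_{p_1\cdots p_j}$. By Mann's theorem [Ma], the ratio of any two terms of a minimal vanishing sum of weight $n$ lies in $\Gamma_r$. So it suffices to list the reduced sums in $\mathbb N\Gamma_r$ of weight $n-1$ and value $1$. Since $|\Gamma_r|\le4^n$, each exact computation in $\mathbb Z[\zeta_{p_1\cdots p_r}]$ needed below takes time $C^n$.

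We define a recursive procedure. Given $j$, a weight $k\le n$, and $\gamma\in\varphi(\mathbb Z\Gamma_j)$, it lists the reduced sums $x\in\mathbb N\Gamma_j$ of value $\gamma$ and weight at most $k$. The case $j=0$ is trivial.

For $j\ge1$, put $p=p_j$ and write $x=\sum_{i=0}^{p-1}\zeta_p^ix_i$ with $x_i\in\mathbb N\Gamma_{j-1}$. Run through all possibilities for a lightest piece $x_i$ and its index $i$. If this piece has weight $w\le k/p$, there are at most $p\,4^{pw}$ possibilities. Each of them, together with $\gamma$, determines the values of all $p$ pieces. Every piece is reduced and has weight at most $k-(p-1)w$. So $p$ recursive calls list all the candidates for the pieces.

Form all combinations of these candidates with total weight at most $k$. By Theorem 5.1, there are at most $\binom{k+p}{p}C^k$ of them. Test each one for vanishing subsums, and remove duplicates. Apart from its recursive calls, the procedure takes time $C^n$.

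Let $T_j(k)$ be the largest total number of calls. Then $T_0(k)=1$, and
$$T_j(k)\le1+\sum_{0\le w\le k/p}p^2\,4^{pw}\,T_{j-1}\big(k-(p-1)w\big).$$
Since $4^p/32^{p-1}\le1/2$, induction gives
$$T_j(k)\le32^k\prod_{i\le j}3p_i^2\le C^n .$$
The whole computation, including the final identification of rotations, therefore takes time $C^n$. □
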